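\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The maximal number of nodal domains]{The maximal number of nodal domains for the quantum harmonic oscillator and for spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest number of nodal domains of an eigenfunction of degree $d$ of the isotropic harmonic oscillator in $\R^n$ is $(1+2d/n)^{n(1+o(1))}$ as $n,d\to\infty$, and the same holds for spherical harmonics. Product eigenfunctions have at most $(1+d/n)^n$. For infinitely many oscillators we deduce a Pleijel theorem with a sharp power saving, and show that resonances change the exponent.
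\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Pleijel's theorem for the oscillator}

All eigenfunctions in this paper are real, and $\mu(f)$ is the number of connected components of $\{f\ne0\}$. Let $f_k$ be a $k$-th eigenfunction of
\[
H=-\Delta+\sum_{i=1}^n a_i^2x_i^2,\qquad a_i>0 .
\]
Courant's theorem gives $\mu(f_k)\le k$. Charron \cite{Ch} proved that
\begin{equation}\label{charron}
\limsup_{k\to\infty}\frac{\mu(f_k)}{k}\le\gamma(n)=\frac{2^{n-2}n^2\,\Gamma(n/2)^2}{(j_{n/2-1})^n},
\end{equation}
where $j_{n/2-1}$ is the first zero of the Bessel function $J_{n/2-1}$. This is the constant which the Faber--Krahn inequality gives for bounded domains \cite{Pl,BM}. The bound was extended to other potentials in \cite{CHH,CL}.

When the $a_i$ are rationally independent, every eigenfunction is a product of Hermite functions, and the limit superior equals $U(n)=n!/n^n$ \cite{Ch}. The two constants are exponentially far apart:
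\[
\gamma(n)^{1/n}\to 2/e,\qquad U(n)^{1/n}\to 1/e .
\]
Charron asked whether $U(n)$ remains optimal when eigenvalues are multiple.

\subsection{Are separated eigenfunctions extremal?}

The same question arises in other geometries. Polterovich \cite{Po} conjectured that rectangles give the optimal constant for planar domains. Leydold \cite{Le} conjectured that among spherical harmonics of given degree on $\Sp^2$ the separated ones have the most nodal domains, and proved this up to degree six; see also \cite{EJN}.

Take $a_i=1$, and say that an eigenfunction has \emph{degree} $d$ if its eigenvalue is $2d+n$. Let $\cM(n,d)$ be the largest number of nodal domains of such an eigenfunction. Let $\cM_0(n,d)$ be the corresponding maximum over homogeneous harmonic polynomials of degree $d$ in $\R^n$, or equivalently over spherical harmonics on $\Sp^{n-1}$. Multiplication by $e^{-|x|^2/2}$ shows that $\cM_0\le\cM$.

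Products of Hermite functions have at most $(1+d/n)^n$ nodal domains. Harmonics separated in spherical coordinates have at most $2(1+\frac d{n-1})^{n-1}$. We know of no earlier examples that do better. Courant's theorem gives $\cM(n,d)\le\binom{n+d}{n}$, and a similar gap appears for caloric polynomials in \cite{BJ}. There is also a bound independent of the dimension: by the inequality of Friedland and Hayman \cite{FH}, $\cM_0(n,d)\le Ce^{2d}$, whereas separated examples give at most about $2^d$.

\subsection{Main result}

We determine both maxima on the logarithmic scale, whatever the relative size of $n$ and $d$.

\begin{theorem}\label{main}
For all $n\ge2$ and $d\ge0$,
\begin{equation}\label{upper}
\cM_0(n,d)\le\cM(n,d)\le\Big(1+\frac{2d}{n}\Big)^n .
\end{equation}
If $\min(n,d)$ exceeds an absolute constant, then
\begin{equation}\label{lower}
\cM_0(n,d)\ge\Big(1+\frac{2d}{n}\Big)^{n(1-\epsilon)},\qquad \epsilon=\min(n,d)^{-1/300}.
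\end{equation}
\end{theorem}

The exponent $1/300$ has not been optimized. Taking $d=n$, we see that the analogue of Leydold's conjecture fails in all high dimensions, by an exponential factor.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Let $d=d(n)$ satisfy $d/n\to\infty$ and $\log d\le n^{1/400}$. The isotropic oscillator in $\R^n$ has eigenfunctions $f_k$ of degree $d$ with $(\mu(f_k)/k)^{1/n}\to2/e$. Equivalently,
\[
\mu(f_k)=e^{o(n)}\gamma(n)\,k=(2+o(1))^n\,U(n)\,k .
\]
\item[(b)] $\sup_n\cM_0(n,d)=e^{2d+o(d)}$ as $d\to\infty$. Thus the exponent in the Friedland--Hayman bound is optimal for harmonic polynomials.
\end{enumerate}
\end{corollary}

For (a), note that $\binom{n+d-1}{n}<k\le\binom{n+d}{n}$, so $k^{1/n}\sim ed/n$, while $\cM(n,d)^{1/n}\sim2d/n$. For (b), let $n\to\infty$ in Theorem \ref{main}.

\begin{remark}
In Corollary \ref{cor}(a) the dimension grows with $k$, although the degree may exceed every power of $n$. We do not determine the limit superior in \eqref{charron} for a fixed finite $n$. That form of Charron's question remains open, as does Leydold's conjecture on $\Sp^2$.
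\end{remark}

\subsection{Infinitely many oscillators}

For a fixed operator with infinitely many degrees of freedom, the corresponding question has a negative answer. Let $0<a_1\le a_2\le\cdots$ with $a_i/i\to1$, as for the modes of a string. On Gaussian space $L^2(\R^{\mathbb N})$ consider $\sum_ia_i(-\partial_i^2+x_i\partial_i)$, which is the oscillator in its ground state representation. Its spectrum is discrete and consists of the finite sums $\sum a_ik_i$ with integers $k_i\ge0$. Each eigenfunction is a polynomial in finitely many variables, so its number of nodal domains is well defined.

\begin{theorem}\label{infinite}
Let $(f_k)$ be an eigenbasis, ordered by eigenvalue, and let $\vartheta=\limsup_{k\to\infty}\log\mu(f_k)/\log k$.
\begin{enumerate}
\item[(a)] One always has $\vartheta\le\sqrt6/\pi=0.779\ldots$
\item[(b)] If $\#\{j:a_j=a_i\}\to\infty$ as $i\to\infty$, for instance if $a_i=\lceil\sqrt i\,\rceil^2$, then $\vartheta=\sqrt6/\pi$ for some eigenbasis.
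\item[(c)] If the $a_i$ are rationally independent, then $\vartheta=\sqrt{3s_0}/\pi\approx0.545$, where $s_0=\sum_{j\ge1}\log^2(1+1/j)$.
\end{enumerate}
\end{theorem}

\subsection{Sketch of the proof of Theorem \ref{main}}

The upper bound is a short entropy computation. It adapts to nodal domains the argument showing that $\log(1+2\bar n)$ is the capacity of homodyne detection with mean photon number $\bar n$ in quantum optics \cite{Ha,Ho}.

The lower bound has three steps. First, on a sphere $\Sp^{b-1}$ with $b$ a small power of $n$, we add up zonal harmonics with random centres, as in Shannon's random coding argument. The sum $f$ is close in $L^2$ to a single zonal harmonic on most of the central caps. These caps overlap, however, so they do not give separate nodal domains.

Second, we solve an obstacle problem in each cap and smooth the solutions. This gives a polynomial $\varphi$ which is a strict subsolution, and which is very negative compared with $f$ where caps meet. Its degree is much larger than that of $f$.

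Third, we take $M$ groups of $b$ variables and form
\[
p=\sum_{s=1}^M\varphi(x_s)\prod_{s'\ne s}f(x_{s'}),
\]
with a radial correction. Each term contains $\varphi$ only once, so the large degree is paid once and becomes negligible for large $M$. We then extend $p$ harmonically to one more variable. Because $p$ is a subsolution, its positive components remain separated in the extension.

\section{Proof of the upper bound}

\begin{proposition}\label{entropy}
Let $Hf=\lambda f$, $f\neq0$. There are $c_i\ge0$ with $\sum a_i(1+2c_i)=\lambda$ such that $\mu(f)\le\prod_i(1+2c_i)$. In particular, $\mu(f)\le(\lambda/n)^n/\prod_i a_i$.
\end{proposition}

\begin{proof}
Write $h(\varrho)=-\int\varrho\log\varrho$. We use the Euclidean logarithmic Sobolev inequality \cite{St,We}: if $u\in H^1(\R^n)$ has norm one in $L^2$ and finite second moments, then $h(u^2)\ge\frac n2\log\big(\pi en/(2\int|\nabla u|^2)\big)$. Rescaling each coordinate separately gives
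\begin{equation}\label{stam}
h(u^2)\ge\frac12\sum_i\log\frac{\pi e}{2\int(\partial_iu)^2}.
\end{equation}

For each nodal domain $\mathcal D$ let $u_{\mathcal D}=f\one_{\mathcal D}/\|f\one_{\mathcal D}\|_2$. This function lies in $H^1$ and has energy $\lambda$. Let $\varrho$, $T_i$ and $V_i$ be the averages over $\mathcal D$ of $u_{\mathcal D}^2$, $\int(\partial_iu_{\mathcal D})^2$ and $\int x_i^2u_{\mathcal D}^2$. Since the supports are disjoint, $h(\varrho)$ equals $\log\mu(f)$ plus the average of $h(u_{\mathcal D}^2)$. Gaussians maximize entropy, so $h(\varrho)\le\frac12\sum\log(2\pi eV_i)$. By \eqref{stam} and the concavity of the logarithm,
\[
\mu(f)\le\prod_i2\sqrt{T_iV_i}\le\prod_i\frac{T_i+a_i^2V_i}{a_i}.
\]
Call the last factors $1+2c_i$. Then $c_i\ge0$ because $-\partial_i^2+a_i^2x_i^2\ge a_i$, and $\sum a_i(1+2c_i)=\lambda$. The last assertion is the inequality of arithmetic and geometric means.
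\end{proof}

Taking $a_i=1$ and $\lambda=2d+n$ proves \eqref{upper}.

\section{A subsolution on a smaller sphere}\label{block}

In this section and the next, $b$ is a sufficiently large integer, $\ell$ is even with $2\le\ell\le e^b$, and $C,c>0$ denote absolute constants. Let $\Lambda=-\Delta_{\Sp^{b-1}}$ and
\begin{gather*}
\lambda=\ell(\ell+b-2),\qquad\kappa=\sqrt\lambda,\qquad\nu=2\ell+b,\qquad\eta=b^{-3}\lambda,\\
L=\lceil b^7\kappa\rceil,\qquad J=2b^4,\qquad K=JL,\qquad r=b^{-12}/\kappa,\qquad T=e^{b^{1/4}} .
\end{gather*}
Then $2\kappa\le\nu\le\sqrt b\,\kappa$ and $K\le3b^{11}\kappa$.

We extend a polynomial $g$ on $\Sp^{b-1}$ to be homogeneous of degree zero. The extension is holomorphic near the sphere, and we put
\[
[g]_x=\sup\{|g(x+\xi)|:\xi\in\mathbb C^b,\ |\xi|\le r\},\qquad x\in\Sp^{b-1}.
\]
Cauchy's estimates give
\begin{equation}\label{cauchy}
|\Lambda g(x)|\le Cb^2r^{-2}[g]_x=Cb^{26}\lambda\,[g]_x .
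\end{equation}

\begin{proposition}\label{key}
There exist a spherical harmonic $f$ of degree $\ell$, an even polynomial $\varphi$ of degree at most $2K$, at least $\frac12\lfloor(\nu/b)^{b-2}e^{-5\sqrt b}\rfloor$ disjoint compact sets $\mathcal C_i\subset\Sp^{b-1}$, and a positive function $\Theta$ on their union, such that on each $\mathcal C_i$:
\begin{enumerate}
\item[(i)] $f\ge0$ and $\varphi\le f$, with $\varphi\le-Tf$ on $\partial\mathcal C_i$ and $\varphi>0$ at some point;
\item[(ii)] $(\Lambda-\lambda-\eta')\varphi\le-b^{-7}\lambda\Theta$ for all $\eta'\in[\eta/2,2\eta]$;
\item[(iii)] $[\varphi]_x+[f]_x\le C\Theta(x)$.
\end{enumerate}
\end{proposition}

All functions in this section are even. We therefore work on the projective space $\Sp^{b-1}/\{\pm1\}$, with its probability measure and $L^2$ norm $\|\cdot\|$, and lift the sets $\mathcal C_i$ to the sphere at the end. A quantity is \emph{negligible} if it is $O(e^{-cb^4})$. It stays negligible when multiplied by $e^{O(b^3)}$.

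\subsection{The zonal harmonic}

Let $\theta\in[0,\pi/2]$ be the distance to a given centre. The zonal harmonic $z(\theta)$ of degree $\ell$ solves
\[
z''+(b-2)\cot\theta\,z'+\lambda z=0,\qquad z(0)=1 .
\]
Let $\theta_0$ be its first zero, and set
\begin{gather*}
\zeta=b^{-5},\qquad\Omega=\{\theta<(1+\zeta)\theta_0\},\qquad U=\{\theta\le(1+\zeta/2)\theta_0\},\\
W=(z^2+z'^2/\lambda)^{1/2},\qquad m^2=\int_{\theta<\theta_0}z^2 .
\end{gather*}
By Sturm comparison with $\ell=2$, we have $\cos\theta_0\ge b^{-1/2}$. Hence $\cos\theta\ge\frac12b^{-1/2}$ on $\Omega$. The next lemma uses the classical methods of Sturm and Sonin \cite{Sz}.

\begin{lemma}\label{zonal}
\begin{enumerate}
\item[(a)] $1\le\kappa\theta_0\le b$ and $\sin\theta_0\le(1+2b^{-1/2})b/\nu$. Also $z\ge1-\lambda\theta^2/2$.
\item[(b)] $W$ decreases and $|(\log W)'|\le4b\kappa$. In particular $e^{-8b^2}\le W\le1$ on $\Omega$.
\item[(c)] $z'\le0$ on $\Omega$, and $z\le-\zeta W/4$ on $\partial U$.
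\item[(d)] $\int_\Omega W^2\le4m^2$ and $\|z\|^2\le2\pi\nu m^2$.
\item[(e)] For $v\in H^1_0(\Omega)$,
\[
\int|\nabla v|^2\ge(\lambda+7\eta)\int v^2-\frac{32\eta}{m^2}\Big(\int|v|W\Big)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(W^2)'=-2(b-2)\cot\theta\,z'^2/\lambda$, so $|z|\le W\le1$. The identity
\[
z'\sin^{b-2}\theta=-\lambda\int_0^\theta z\sin^{b-2}
\]
gives $z'<0$ on $(0,\theta_0]$, $|z'|\le\lambda\theta$ and $z\ge1-\lambda\theta^2/2$. Thus $\kappa\theta_0\ge1$. The bound on $(\log W)'$ follows by treating $\theta\le1/\kappa$ and $\theta\ge1/\kappa$ separately.

The function $y=z\sin^{(b-2)/2}\theta$ satisfies $y''+qy=0$, where
\[
q=\frac{(\nu-2)^2}{4}-\frac{(b-2)(b-4)}{4\sin^2\theta}
\]
is increasing. Put $s_*=(b-2)/(\nu-2)\le b/\nu$, and assume $(1+2b^{-1/2})s_*\le1$, since otherwise the bound on $\sin\theta_0$ is trivial. The interval where $1+b^{-1/2}\le\sin\theta/s_*\le1+2b^{-1/2}$ has length at least $b^{-1/2}s_*$, and $q\ge b^{-1/2}(\nu-2)^2/4$ on it. By Sturm's theorem it contains a zero of $y$. This bounds $\sin\theta_0$, and gives $\kappa\theta_0\le b$. Parts (a) and (b) follow.

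On $[\theta_0,(1+\zeta)\theta_0]$ we have $W=(1+o(1))W(\theta_0)$ and $|z|\le b\zeta W(\theta_0)$. Hence $z'\le-\kappa W(\theta_0)/2$ there, which gives (c).

The map $\theta\mapsto\theta/(1+\zeta)$ sends $\Omega$ onto $\Omega_0=\{\theta<\theta_0\}$, and its singular values lie in $[(1+\zeta)^{-1},1]$. As $W$ decreases and $\int_{\Omega_0}W^2=2m^2$, the first part of (d) follows.

On $(0,\theta_0)$ the function $y$ is first convex and then concave. So it increases up to a point $\theta_*$, where $q>0$, and then decreases. On $[\theta_*,\pi/2]$ the quantity $y^2+y'^2/q$ decreases, whence $|y|\le y(\theta_*)$ and $|y'|\le\nu y(\theta_*)/2$. Thus $y\ge y(\theta_*)/2$ on $[\theta_*,\theta_*+1/\nu]$. Comparing the integrals of $y^2$ over $(0,\theta_0)$ and $(0,\pi/2)$ completes (d).

We claim that the Dirichlet spectral gap of $\Omega_0$ is at least $\theta_0^{-2}\ge8\eta$. For nonradial modes, the angular term contributes at least $(b-2)/\theta_0^2$. For a radial function $gz$, the excess of the energy over $\lambda\|gz\|^2$ is proportional to $\int g'^2y^2\,d\theta$. Since $y$ is monotone on each side of $\theta_*$, the Cauchy--Schwarz inequality gives
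\[
\int_0^{\theta_0}(g-g(\theta_*))^2y^2\,d\theta\le\theta_0^2\int_0^{\theta_0}g'^2y^2\,d\theta .
\]
This proves the claim. Therefore, for $v\in H^1_0(\Omega_0)$,
\[
\int|\nabla v|^2\ge(\lambda+8\eta)\int v^2-8\eta m^{-2}\Big(\int vz\Big)^2 .
\]
Transfer this to $\Omega$ by the map above. Since $(\lambda+8\eta)(1+\zeta)^{-b-2}\ge\lambda+7\eta$ and $W(\theta/(1+\zeta))\le2W(\theta)$, we obtain (e).
\end{proof}

\subsection{A polynomial smoothing operator}

We use a kernel of Jackson type. For $x\cdot y=\cos\alpha$ let
\[
v(x,y)=\frac{\sin L\alpha}{L\sin\alpha},\qquad\Phi=c_0v^J,\qquad Pg(x)=\int\Phi(x,y)g(y)\,dy,
\]
with $c_0$ chosen so that $P1=1$. The operator $P$ preserves positivity, commutes with $\Lambda$, contracts $L^2$, and takes values in the even polynomials of degree at most $K$. Since $v\ge1-1/J$ for $\alpha\le1/K$, we have $c_0\le4(\pi K)^b\le e^{2b^2}$.

Put $\rho=\pi/L$. At distance at least $\rho$ we have $|v|\le1/2$, so $\Phi$ and its gradient are negligible there. By Lemma \ref{zonal}, $\rho=o(\zeta\theta_0)$, and $W$ changes by a factor $1+o(1)$ over distances $O(\rho)$. In particular,
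\begin{equation}\label{PW}
W/2\le P(W\one_\Omega)\le2W\quad\text{on }U .
\end{equation}
On harmonics of degree $\ell$, the operator $P$ is multiplication by the constant $Pz(0)$. This constant lies in $[1/2,1]$, again by Lemma \ref{zonal}.

\begin{lemma}\label{complex}
$[Pg]_x\le CP|g|(x)+O(e^{-cb^4})\int|g|$.
\end{lemma}

\begin{proof}
The function $v$ is an average of terms $e^{ij\alpha}$ with $|j|<L$. Its homogeneous extension in $x$ is given by
\[
e^{\pm i\alpha}=\frac{x\cdot y\pm i\sqrt{x'\cdot x'}}{\sqrt{x\cdot x}},\qquad x'=x-(x\cdot y)y .
\]
For complex $x'$, the real and imaginary parts of $\sqrt{x'\cdot x'}$ are bounded by $|\operatorname{Re}x'|$ and $|\operatorname{Im}x'|$ respectively. Hence $|e^{\pm i\alpha}|\le1+C|\xi|$ at $x+\xi$, and $|v|\le C$ for $|\xi|\le1/L$. By Cauchy's estimate,
\[
|v(x+\xi,y)-v(x,y)|\le CLr\le1/J\qquad(|\xi|\le r).
\]
If $|v(x,y)|\ge1/2$, this gives $|\Phi(x+\xi,y)|\le e^2\Phi(x,y)$. Otherwise $|\Phi(x+\xi,y)|\le c_0(2/3)^J$, which is negligible.
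\end{proof}

\subsection{Random centres}

Let $N=\lfloor(\nu/b)^{b-2}e^{-5\sqrt b}\rfloor\le e^{2b^2}$; we may assume $N\ge1$. Choose $N$ independent uniformly distributed centres. Write $z_i,W_i,\Omega_i,U_i$ for the objects attached to the $i$-th one, and let $f=\sum_iz_i$. Let $B_i$ be the set of points of $\Omega_i$ within distance $2\rho$ of some $\Omega_j$ with $j\ne i$, and put
\[
\sigma_i=|f-z_i|\one_{\Omega_i}+W_i\one_{B_i}.
\]

A ball of radius $\theta<\pi/2$ has measure at most $\sin^{b-1}\theta$. By Lemma \ref{zonal}(a), the $2\rho$-neighbourhood of $\Omega$ therefore has measure at most $\omega=(b/\nu)^{b-1}e^{3\sqrt b}$. Fix the $i$-th centre and a point $x$. The variables $z_j(x)$, $j\neq i$, are independent with mean zero and variance $\|z\|^2$, and $x\in B_i$ with probability at most $N\omega$. Lemma \ref{zonal}(d) gives
\[
\mathbb E\|\sigma_i\|^2\le CN\omega\nu m^2\le Cb\,e^{-2\sqrt b}m^2 .
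\]
By Markov's inequality, we can fix the centres so that at least $N/2$ indices satisfy
\begin{equation}\label{good}
\|\sigma_i\|\le e^{-\sqrt b/2}m .
\end{equation}
Call these indices \emph{good}.

\subsection{An obstacle problem}

Fix a good index and drop it from the notation. Set
\[
A=e^{b^{1/3}}\lambda,\qquad\varepsilon=b^{-8}\lambda,\qquad\delta=b^{-40}.
\]
Let $G$ minimize
\[
I(v)=\int_\Omega|\nabla v|^2-(\lambda+4\eta)v^2+2(\varepsilon W-A\sigma)v
\]
over all $v\in H^1_0(\Omega)$ with $v\ge0$ and $\|v\|\le b^{-6}m$. A minimizer exists by Rellich's theorem.

For such $v$ we have $\int vW\le2b^{-6}m^2$. The negative term in Lemma \ref{zonal}(e) is therefore at most $2\varepsilon\int vW$ in absolute value, and
\[
I(v)\ge3\eta\|v\|^2-2A\|\sigma\|\|v\| .
\]
Since $I(G)\le I(0)=0$, it follows from \eqref{good} that
\begin{equation}\label{Gsmall}
\|G\|\le e^{-\sqrt b/3}m,\qquad\int|\nabla G|^2\le2\lambda .
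\end{equation}
The norm constraint is thus inactive. Varying $G$ by nonnegative functions gives
\[
(\Lambda-\lambda-4\eta)G\ge A\sigma-\varepsilon W\quad\text{weakly in }\Omega .
\]

Let $x\in U$. Take a Lipschitz cutoff $\chi$ equal to $1$ on $B(x,\rho)$ and to $0$ outside $B(x,2\rho)\subset\Omega$, with $|\nabla\chi|\le1/\rho$. Test the last inequality against $\chi\Phi(x,\cdot)$. The function $(1-\chi)\Phi(x,\cdot)$ has negligible $H^1$ norm. Extending $G$ by zero, we get, up to a negligible error,
\[
(\Lambda-\lambda-4\eta)PG\ge AP\sigma-2\varepsilon W\quad\text{on }U .
\]

Now define $\Gamma=P(G+\delta W\one_\Omega)\ge0$. By \eqref{cauchy}, \eqref{PW} and Lemma \ref{complex}, on $U$ we have
\begin{gather}
\Gamma\ge\delta W/2,\qquad[\Gamma]_x\le C\Gamma(x),\label{G1}\\
AP\sigma-3\varepsilon W\le(\Lambda-\lambda-4\eta)\Gamma\le b^{27}\lambda\Gamma .\label{G2}
\end{gather}

\begin{lemma}\label{clean}
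If $x\in U$ and $\Gamma(x)\le(2T+2)W(x)$, then $P\sigma\le\delta^2W$ and $|f-z|\le3\delta^2W$ at $x$. Moreover, $x$ is at distance at least $\rho$ from all the other $\Omega_j$.
\end{lemma}

\begin{proof}
By \eqref{G2}, $P\sigma\le e^{-b^{1/3}}(b^{27}(2T+2)+1)W\le\delta^2W$. Since $f-z$ is a harmonic of degree $\ell$, we have $|f-z|\le2|P(f-z)|$, which is at most $2P\sigma$ plus a negligible term. If $x$ were within $\rho$ of another $\Omega_j$, then $\sigma\ge W$ on $B(x,\rho)$. This would give $P\sigma(x)\ge W(x)/3$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $\psi=1-b^{-5}\lambda\sin^2\theta$. This is an even polynomial, and $1/2\le\psi\le1$ on $\Omega$. Define
\begin{gather*}
\varphi=\sum_{i\text{ good}}\big(z_i\psi_i\,P\one_{\Omega_i}-\Gamma_i\big),\\
\mathcal C_i=\{x\in U_i:\ f\ge0,\ \Gamma_i\le(2T+2)W_i\}\qquad(i\text{ good}),
\end{gather*}
and put $\Theta=W_i+\Gamma_i$ on $\mathcal C_i$. The degree of $\varphi$ is at most $K+\ell+2\le2K$. By Lemma \ref{clean} the sets $\mathcal C_i$ are disjoint.

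Fix $i$ and drop it again. Lemma \ref{complex} applied to $z$ gives $[z]_x\le C$ everywhere and $[z]_x\le CW(x)$ on $U$. Also $[\psi]_x\le C\lambda$ everywhere and $[\psi]_x\le2$ on $U$. Let $x\in\mathcal C$. The ball $B(x,\rho)$ lies in $\Omega$ and misses all the other $\Omega_j$. So Lemma \ref{complex} shows that
\begin{equation}\label{local}
\varphi=z\psi-\Gamma+e_1,\qquad\text{with }[e_1]_x\text{ negligible}.
\end{equation}
Together with \eqref{G1} this gives $[\varphi]_x\le C\Theta(x)$. Likewise $[f]_x\le C(P\sigma+W)(x)\le CW(x)$. This proves (iii).

\smallskip
\emph{Proof of (i).} On $\mathcal C$ we have $z\psi\le\max(z,0)\le f+3\delta^2W$ and $\Gamma\ge\delta W/2$. Hence $\varphi\le f$.

By Lemmas \ref{zonal}(c) and \ref{clean}, $\mathcal C$ does not meet $\partial U$. At a point of $\partial\mathcal C$ there are thus two possibilities. If $f=0$, then $\varphi\le0=-Tf$. If $\Gamma=(2T+2)W$, then $\varphi\le-2TW\le-Tf$.

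By \eqref{Gsmall} and Lemma \ref{zonal}(d), $\|\Gamma\|<m/4$. So at some point with $\theta<\theta_0$ we have $z>4\Gamma\ge2\delta W$. Lemma \ref{clean} applies at this point and gives $f>0$. The point therefore lies in $\mathcal C$, and $\varphi>0$ there by \eqref{local}.

\smallskip
\emph{Proof of (ii).} Since $z'\le0$ on $\Omega$,
\[
(\Lambda-\lambda-\eta')(z\psi)=-(\eta'\psi-\Lambda\psi)z-4b^{-5}\lambda|z'|\sin\theta\cos\theta .
\]
We have $|\Lambda\psi|\le2\eta/b$, so $\eta/5\le\eta'\psi-\Lambda\psi\le3\eta$. On $\mathcal C$ we also have $z\ge-3\delta^2W$. Hence the first term is at most $-\eta|z|/5+10\eta\delta^2W$.

If $\theta\le1/\kappa$, then $|z|\ge W/2$. If $\theta\ge1/\kappa$, then $4\sin\theta\cos\theta\ge b^{-1/2}/\kappa$, and we use $|z|+|z'|/\kappa\ge W$. In both cases
\[
(\Lambda-\lambda-\eta')(z\psi)\le-b^{-6}\lambda W .
\]
By \eqref{G2}, $(\Lambda-\lambda-\eta')\Gamma\ge2\eta\Gamma-3b^{-8}\lambda W$. The contribution of $e_1$ is negligible by \eqref{cauchy}. This proves (ii), and the proposition. \qed

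\section{Proof of the lower bound}

\begin{proposition}\label{assemble}
Let $N_*$ be the number of sets in Proposition \ref{key}. If $2\le M\le b^{70}$ and $D\ge M\ell+b^{65}\nu$ is even, then $\cM_0(Mb+1,D)\ge N_*^M$.
\end{proposition}

\subsection{Radial walls}

Write $X\in\R^b\setminus\{0\}$ as $X=\sqrt Y\,\omega$ with $\omega\in\Sp^{b-1}$. Define
\[
Z=-4Y\Big(1-\frac YM\Big)\partial_Y^2+2\nu(Y-1)\partial_Y+\frac{\Lambda-\lambda}{Y}-\eta .
\]
We work on the cells $\mathcal C_i\times\{|Y-1|\le1/4\}$.

Let $q$ be the Taylor polynomial of degree $3K$ of $Y^{\ell/2-K}$ at $Y=1$, and let $Q=Y^{K-\ell/2}q$. Cauchy's estimate on the circle $|Y-1|=2/3$ gives
\[
|Q-1|\le(4/3)^K3^K2^{-3K}=2^{-K}\qquad(Y\in\mathbb C,\ |Y-1|\le1/3).
\]
Let $s_1=\lfloor\nu/3000\rfloor$ and $R=(8(Y-1))^{2s_1}$, and put
\[
h=\varphi(\omega)Q(Y)-f(\omega)R(Y),\qquad\Theta'=\Theta+fR .
\]
Then $|X|^\ell h$ is an even polynomial in $X$ of degree at most $8K$.

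\begin{lemma}\label{hlemma}
On each cell $h\le2f$. On its boundary $h\le-2Mf$. At some point of the cell with $Y=1$, both $h$ and $f$ are positive. Moreover, on the cell,
\[
Zh\le-b^{-8}\lambda\Theta',\qquad|Z^jh|\le(b^{28}\lambda j^2)^j\Theta'\quad(j\ge1).
\]
\end{lemma}

\begin{proof}
The first three assertions follow from Proposition \ref{key}(i). Indeed, $T\ge4M$, $R(1)=0$, and $R=4^{s_1}\ge2M+2$ when $|Y-1|=1/4$.

In the coordinates $X$, the operator $Z$ has holomorphic coefficients near each point of the cell. Those of order two, one and zero are $O(1)$, $O(\nu)$ and $O(\nu^2)$ respectively. Apply Cauchy's estimates on $j$ nested balls, with radii decreasing in steps of $r/(2j)$. For $g$ holomorphic we get
\begin{equation}\label{nested}
|Z^jg(X)|\le(Cb^{26}\lambda j^2)^j\sup_{|\xi|\le r/2}|g(X+\xi)| .
\end{equation}
For $g=\varphi Q$ the supremum is at most $C\Theta$, by Proposition \ref{key}(iii). Since $\Lambda f=\lambda f$, we have $Z^j(fR)=fZ_0^jR$, where $Z_0$ is $Z$ without the term $(\Lambda-\lambda)/Y$. The bound \eqref{nested} also holds for $Z_0$, and for $g=R$ the supremum is at most $C(1+R)$, because $s_1r\le1$. As $f\le C\Theta$, this proves the bound on $|Z^jh|$.

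Next, Proposition \ref{key}(ii) with $\eta'=Y\eta$ gives $Z\varphi\le-\frac45b^{-7}\lambda\Theta$. By \eqref{nested}, $|Z(\varphi(Q-1))|\le Cb^{26}2^{-K}\lambda\Theta$. Finally,
\[
Z_0R=\Big(4\nu s_1-\frac{8s_1(2s_1-1)Y(1-Y/M)}{(Y-1)^2}-\eta\Big)R .
\]
If $1/16\le|Y-1|\le1/4$, the fraction is at most $5120s_1^2\le2\nu s_1$, so $Z_0R\ge\eta R$. If $|Y-1|\le1/16$, then $Z_0R\ge\eta R-C\nu^24^{-s_1}$, and $\nu^24^{-s_1}\le e^{-cb}\lambda$. Adding these estimates gives the bound on $Zh$.
\end{proof}

\subsection{Many blocks}

For $x=(x_1,\dots,x_M)\in\Sp^{Mb-1}$ with $x_s\in\R^b$, write $X_s=\sqrt M\,x_s=\sqrt{Y_s}\,\omega_s$. For a function $g(X)$ define
\[
p[g]=\sum_{s=1}^M|X_s|^\ell g(X_s)\prod_{s'\ne s}|X_{s'}|^\ell f(\omega_{s'}).
\]
Let $\Lambda_*=-\Delta_{\Sp^{Mb-1}}$, with eigenvalues $\lambda_j^*=j(j+Mb-2)$, and put $\cZ=\Lambda_*-\lambda^*_{M\ell}-M\eta$. We claim that
\begin{equation}\label{intertwine}
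\cZ\,p[g]=M\,p[Zg].
\end{equation}

To see this, use $\Lambda_*=-\Delta+\mathcal E(\mathcal E+Mb-2)$ on the unit sphere, where $\mathcal E=x\cdot\nabla$. In the $s$-th term of $p[g]$, the factors with $s'\ne s$ are homogeneous harmonic polynomials. So with $y=|x_s|^2$, the operators $\Delta$ and $\mathcal E$ act on $g$ as
\[
4y\partial_y^2+2\nu\partial_y-\frac{\Lambda-\lambda}y\qquad\text{and}\qquad M\ell+2y\partial_y .
\]
Thus $\Lambda_*-\lambda_{M\ell}^*$ acts as $-4y(1-y)\partial_y^2+2\nu(My-1)\partial_y+(\Lambda-\lambda)/y$. Substituting $Y=My$ gives \eqref{intertwine}.

Let $p=p[h]$. This is an even polynomial of degree at most $M\ell+8K\le D$. Each choice of indices $i_1,\dots,i_M$ defines a compact set
\[
\cQ=\{x\in\Sp^{Mb-1}:\ \omega_s\in\mathcal C_{i_s}\text{ and }|Y_s-1|\le1/4\text{ for all }s\}.
\]
These $N_*^M$ sets are disjoint. On $\cQ$ all the $f(\omega_s)$ are nonnegative, so $p[\cdot]$ preserves inequalities.

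At a point of $\partial\cQ$, some $X_s$ lies on the boundary of its cell. By Lemma \ref{hlemma},
\[
p\le\big(2(M-1)-2M\big)\prod_s|X_s|^\ell f(\omega_s)\le0\quad\text{on }\partial\cQ .
\]
The same lemma gives a point of $\cQ$, with all $Y_s=1$, at which $p>0$. With $p^\sharp=p[\Theta']\ge0$, it also gives
\begin{equation}\label{psub}
\cZ p\le-Mb^{-8}\lambda\,p^\sharp,\qquad|\cZ^jp|\le(Mb^{28}\lambda j^2)^jp^\sharp\quad\text{on }\cQ .
\end{equation}

\subsection{Harmonic extension}

The function $F(x)=|x|^Dp(x/|x|)$ is a homogeneous polynomial on $\R^{Mb}$. Therefore
\[
u(x,t)=\sum_{k=0}^{D/2}\frac{(-1)^kt^{2k}}{(2k)!}\Delta^kF(x)
\]
is a homogeneous harmonic polynomial of degree $D$ on $\R^{Mb+1}$. For $|x|=1$,
\[
\Delta^kF=\prod_{i=0}^{k-1}(\alpha_i-\cZ)\,p,\qquad\alpha_i=\lambda^*_{D-2i}-\lambda^*_{M\ell}-M\eta .
\]
Hence, for $|x|=1$,
\[
u=\sum_{j\ge0}c_j(t)\cZ^jp,\qquad c_j(t)=\sum_{k=j}^{D/2}\frac{(-1)^{k-j}t^{2k}}{(2k)!}\,e_{k-j}(\alpha_0,\dots,\alpha_{k-1}),
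\]
where $e_{k-j}$ is the elementary symmetric polynomial.

Put $D'=D-M\ell\ge b^{65}\nu$ and $w^2=\alpha_0=D'(D+M\ell+Mb-2)-M\eta$. Then
\begin{equation}\label{w}
w^2\ge\tfrac12D'M\nu,\qquad|\alpha_i/w^2-1|\le8i/D'\le i\quad(0\le i\le D/2).
\end{equation}
It follows that $|e_{k-j}|\le2^k(kw^2)^{k-j}$. Also $(2k)!\ge(2j)!\,(k-j)!\,k^{k-j}$. Summing over $k$ gives
\begin{equation}\label{cj}
|c_j(t)|\le e^8\,\frac{(2t^2)^j}{(2j)!}\qquad(|wt|\le2).
\end{equation}

Since $D'\to\infty$ with $b$, \eqref{w} and dominated convergence show that, uniformly for $|wt|\le2$,
\[
c_0(t)=\cos wt+o(1),\qquad c_1(t)=t^2\Big(\frac{\sin wt}{2wt}+o(1)\Big)\ge\frac{t^2}5 .
\]
In particular the even function $c_0$ has a first positive zero $t_0<2/w$.

Let $|t|\le t_0$ and $\tau=4t^2Mb^{28}\lambda$. By \eqref{w} and $\lambda\le\nu^2/4$, we have $\tau\le8b^{-37}$. Using \eqref{psub}, \eqref{cj} and $j^{2j}\le2^j(2j)!$, we find on $\cQ$ that
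\[
\sum_{j\ge2}|c_j(t)\cZ^jp|\le2e^8\tau^2p^\sharp\le64e^8\,t^2Mb^{-9}\lambda\,p^\sharp\le-c_1(t)\cZ p .
\]
Therefore
\[
u(x,t)\le c_0(t)\,p(x)\qquad\text{on }\cQ\times[-t_0,t_0].
\]

So $u\le0$ on the boundary of $\cQ\times[-t_0,t_0]$ in the cylinder $\Sp^{Mb-1}\times\R$. On the other hand, $u(x,0)=p(x)$ is positive at some point of $\cQ$. By homogeneity, the cone over $\cQ\times[-t_0,t_0]$ contains a nodal domain of $u$. These $N_*^M$ cones meet only at the origin, which proves Proposition \ref{assemble}. \qed

\subsection{Choice of parameters}

Let $\beta=1/140$. We first show that for all large $n$ and all $d$,
\begin{equation}\label{almost}
\log\cM_0(n,d)\ge(1-Cn^{-\beta})\,n\log\Big(1+\frac{2d}n\Big)-Cn^{1-\beta}.
\end{equation}

Take $b=\lfloor n^{1/70}\rfloor$ and $M=\lfloor(n-2)/b\rfloor$, so that $b^{69}/2\le M\le b^{70}$. Let $\ell$ be the largest positive even integer with $M\ell+b^{65}(2\ell+b)\le d-1$. If there is none, then $d\le Cn/b$ and \eqref{almost} is trivial.

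Suppose that $\ell>e^b$. Then $d/n\ge e^b/(2b)$. Harmonics separated in spherical coordinates have $2k_1\prod_{j=2}^{n-1}(k_j+1)$ nodal domains, where $k_1\ge1$ and $\sum k_j=d$. So $\cM_0(n,d)\ge\lfloor d/n\rfloor^{n-1}$, which implies \eqref{almost} in this case.

Now suppose that $2\le\ell\le e^b$. The maximality of $\ell$ gives $\nu+4>(2d+Mb-2)/(M+2b^{65})$, and hence
\[
\frac\nu b\ge\Big(1-\frac Cb\Big)\Big(1+\frac{2d}n\Big).
\]
Apply Proposition \ref{assemble} with $D$ the even number among $d-1$ and $d$. If $d$ is odd, multiply the resulting polynomial by a new variable. Adding unused variables does not change the nodal count. We obtain
\[
\log\cM_0(n,d)\ge M\big((b-2)\log(\nu/b)-6\sqrt b\,\big);
\]
this is trivially true also when $N_*=0$. Since $M(b-2)\ge n(1-3/b)$, we get \eqref{almost}.

For $d\ge n$, \eqref{almost} implies \eqref{lower} at once. For $d<n$, apply \eqref{almost} in dimension $n'=\min(n,\lceil d^{1+\beta/2}\rceil)$ and use $\cM_0(n,d)\ge\cM_0(n',d)$. The main term $n'\log(1+2d/n')$ lies between $d$ and $2d$, and the errors are $O(d^{1-\beta/2})$. If $n'<n$, then
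\[
n'\log\Big(1+\frac{2d}{n'}\Big)\ge2d\,(1-d^{-\beta/2})\ge(1-d^{-\beta/2})\,n\log\Big(1+\frac{2d}n\Big).
\]
As $\beta/2>1/300$, this completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{infinite}}

Let $E$ be the eigenvalue of $f_k$. For $a_i=i$, the eigenvalue counting function counts partitions, and the Hardy--Ramanujan formula \cite{HR} gives
\begin{equation}\label{HR}
\log k\sim\pi\sqrt{2E/3}.
\end{equation}
The same holds whenever $a_i/i\to1$. Indeed, $a_i$ lies between $(1\pm\epsilon)i$ for all but finitely many $i$, and finitely many frequencies change the counting function only by factors polynomial in $E$.

\subsection{The upper bound}

Rescale the variables and apply Proposition \ref{entropy} in the finitely many variables on which $f_k$ depends. This gives $c_i\ge0$ with $\sum a_ic_i=E$ and $\mu(f_k)\le\prod(1+2c_i)$. So for every $\beta>0$,
\[
\log\mu(f_k)\le\beta E+\sum_ig(\beta a_i),\qquad g(x)=\sup_{c\ge0}\big(\log(1+2c)-xc\big).
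\]
Here $g(x)=\log(2/x)-1+x/2$ for $x<2$, and $g(x)=0$ otherwise. Since $g$ decreases and $\int_0^\infty g=1$, the sum is $(1+o(1))/\beta$ as $\beta\to0$. Taking $\beta=E^{-1/2}$ gives $\log\mu(f_k)\le(2+o(1))\sqrt E$. With \eqref{HR}, this proves (a).

\subsection{Repeated frequencies}

Fix a small $\epsilon>0$ and let $\beta\to0$. For each frequency $a$ with $\epsilon\le\beta a\le2-\epsilon$, let $n_a$ be its multiplicity and put
\[
d_a=\Big\lfloor n_a\Big(\frac1{\beta a}-\frac12\Big)\Big\rfloor .
\]
Then $\min(n_a,d_a)\to\infty$ uniformly. In the $n_a$ variables of frequency $a$, choose an eigenfunction of degree $d_a$ with $\cM(n_a,d_a)$ nodal domains. Let $f$ be the product of these functions. Nodal counts multiply, so by Theorem \ref{main} its eigenvalue $E$ and its nodal count satisfy
\[
E\sim\beta^{-2}\int_\epsilon^{2-\epsilon}\Big(1-\frac x2\Big)dx,\qquad\log\mu(f)\sim\beta^{-1}\int_\epsilon^{2-\epsilon}\log\frac2x\,dx .
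\]
The integrals tend to $1$ and $2$ as $\epsilon\to0$. We thus find eigenfunctions with distinct eigenvalues $E\to\infty$ and $\log\mu(f)\sim2\sqrt E$. Completing them to an eigenbasis proves (b).

\subsection{Independent frequencies}

In this case every eigenfunction is a product of Hermite polynomials, with $E=\sum a_ik_i$ and $\mu=\prod(k_i+1)$. Let $l_j=\log(1+1/j)$. As before,
\[
\log\mu\le\beta E+\sum_ig_0(\beta a_i),\qquad g_0(x)=\max_{k\in\mathbb Z_{\ge0}}\big(\log(k+1)-xk\big)=\sum_{j\ge1}(l_j-x)_+ .
\]
Since $\int_0^\infty g_0=s_0/2$, the choice $\beta=\sqrt{s_0/(2E)}$ gives $\log\mu\le(1+o(1))\sqrt{2s_0E}$.

Conversely, given $\beta$, take $k_i=\#\{j:l_j>\beta a_i\}$. Equality then holds in the last display, and $E\sim s_0/(2\beta^2)$ as $\beta\to0$. So the bound is attained asymptotically, and \eqref{HR} gives (c). \qed

\end{document}
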